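\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\CP}[1]{\ensuremath{\mathbf{CP}^{#1}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\Sym}[1]{\ensuremath{\mathcal{S}_{#1}}}
\newcommand{\gT}{\widetilde{g}}
\newcommand{\hT}{\widetilde{h}}

\begin{document}

\title{Short proofs for a symmetric family of critically finite maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\geq 3$, Crass found a unique \Sym{n}-symmetric map of
degree $n+1$ on \CP{n-2} that is doubly critical on the reflecting
hyperplanes and preserves them. The map is holomorphic and, by work
of Crass and Ueno, its Fatou set is a dense union of finitely many
superattracting basins. We give a short, self-contained proof of all
these statements. One count of the zeros of a polynomial in one
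variable yields holomorphy and strict critical finiteness. Cramer's
rule yields uniqueness, even without symmetry. The global dynamics
follows from Montel's theorem.
\end{abstract}
\maketitle

\section{Overview}

Critically finite maps are among the few maps of higher-dimensional
projective space whose global dynamics can be described. Crass
\cite{crass} discovered an infinite family of them, one map $g$ of
degree $n+1$ on \CP{n-2} for each $n\geq3$. His main result
(Theorems 4.1--4.3 there) says that $g$ is \Sym{n}-equivariant, that
it is the only equivariant of its degree that is doubly critical on
the reflecting hyperplanes, and that it is holomorphic. The proof
uses four summation identities, a comparison of coefficients, and a
descent through the intersections of the hyperplanes. He also showed,
for $n=3,4$, that the Fatou set consists of superattracting basins.
Ueno \cite{ueno} extended this to all $n$ by means of the Kobayashi
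metric and a theorem of Ueda \cite{ueda} on Fatou limit sets. (See
\cite{astorg} and \cite{sz} for far more general results.) Density of
the basins then follows from an argument in \cite{crass} that rests
on theorems of Green and of Forn\ae ss and Sibony.

We start from the fact that $g$ takes the critical points of a
polynomial to its critical values. That map is well known. It is a
case of Koch's construction \cite{koch}, and formulas \eqref{eq:def}
and \eqref{eq:cube} below, with the resulting factorization of the
Jacobian, are taken from \cite[Section 3]{bekp} and \cite{bek}. Those
papers are the closest earlier work on the existence of $g$. The
proof given here shortens the known ones in three places.

\begin{enumerate}
\item Holomorphy and the critical set of $g$ on every intersection of
hyperplanes both come from Lemma~\ref{lm:count}, which involves no
determinant. Counting zeros is a classical way to show that critical
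values are local coordinates; for the regularity statement itself see
\cite{bcn}, \cite{bek}, \cite{dm}.

\item Uniqueness is reduced by Cramer's rule to a remark on linear
maps. This use of the rule is borrowed from the freeness criterion of
Saito \cite{saito} and Ziegler \cite{ziegler}, and the derivatives of
a single vector field serve as a basis in \cite{yosh}.
Theorem~\ref{thm:unique}(a) can also be deduced from the bases of
multiderivations in \cite{terao} or \cite{fwy}. Here the Jacobian
matrix of $g$, already at hand, is all that is needed.

\item Density of the basins is proved first, for all $n$, and the
description of the Fatou set is an immediate consequence. Taking
limits of lifts through the iterates is Ueda's method \cite{ueda}.
Small displacements parallel to a limiting subspace are used in
\cite{ueno}, \cite{astorg}, and \cite{sz}. The new step is to displace
a whole open set all the way into a basin. This removes the need for
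the Kobayashi metric, for results on limit sets or rotation domains,
and for the one-dimensional theory.
\end{enumerate}
Only textbook facts are assumed. Two low-dimensional examples at the
end explain the hypotheses of the uniqueness theorem.

\section{The action of \Sym{n} on \CP{n-2}}

Throughout, $n\geq3$. By permuting coordinates, \Sym{n} acts on
$$
\HH=\{x\in\CC^n : x_1+\dots+x_n=0\}
\qquad\text{and on}\qquad \Hh=\mathbf{P}\HH\simeq\CP{n-2}.
$$

\subsection{Mirrors, flats, and vertices}

A \emph{root} is a linear form $\alpha=x_i-x_j$ on $\HH$ with
$i\neq j$. Its zero set in $\Hh$ is a \emph{mirror}. The fixed set of
the transposition $(ij)$ consists of this mirror and one further
point. Let $X$ be the union of the $\binom n2$ mirrors and put
$\Delta=\prod_{i<j}(x_i-x_j)$.

A \emph{flat} is $\Hh$ itself or a nonempty intersection of mirrors.
The smallest flat through $[x]$ is the projectivization of
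$$V_x=\{v\in\HH : v_i=v_j \text{ whenever } x_i=x_j\}.$$
For a flat $L$, let $L^\circ$ be the set of its points that lie on no
smaller flat. Equivalently, $L^\circ$ is the complement in $L$ of the
mirrors that do not contain $L$.

A \emph{vertex} is a flat of dimension zero, that is, a point whose
coordinates take exactly two values. These are the ``$p_m$-points''
of \cite{crass}. Every flat contains a vertex.

\subsection{Coordinates}

The forms $u_k=x_k-x_n$, $1\leq k\leq n-1$, are linear coordinates on
$\HH$. Up to sign, the roots are the $u_k$ and the $u_k-u_\ell$.

\section{Maps that are critical on the mirrors}

A rational self-map $h$ of $\Hh$ of degree $d$ has a lift
$\hT:\HH\to\HH$ whose components are homogeneous polynomials of degree
$d$ without common factor. It is \emph{equivariant} if it commutes
with \Sym{n}, and it is holomorphic if $\hT$ vanishes only at $0$. In
the holomorphic case $h$ and $\hT$ have finite fibers, so that
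$\det D\hT\not\equiv0$, and this determinant defines the critical set
of $h$.

We call $h$ \emph{doubly critical on the mirrors} if
$$\alpha^3 \text{ divides } \alpha\circ\hT
\quad\text{for every root } \alpha.$$
For an equivariant, this says that the $k$th component in
$u$-coordinates is divisible by $u_k^3$, which is the meaning of the
term in Crass's proof of uniqueness. We also treat the formulation in
his abstract, where $h$ is holomorphic and only its critical set is
prescribed.

One observation is used twice. If $Y_1,\dots,Y_{n-1}:\HH\to\HH$ are
polynomial maps, then
\begin{equation}\label{eq:det}
\alpha^2\mid\alpha\circ Y_k \ \text{ for all $\alpha$ and $k$}
\quad\Longrightarrow\quad
\Delta^2\mid\det(Y_1,\dots,Y_{n-1}).
\end{equation}
Indeed, when $\alpha$ is taken as the first coordinate on the target,
$\alpha^2$ divides the first row; and the linear factors of $\Delta$
are pairwise coprime.

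\section{The mirrors as a critical set: symmetry, uniqueness, and
holomorphy}

For $x\in\HH$ put
\begin{equation}\label{eq:def}
p_x(t)=\prod_{k=1}^n(t-x_k),\qquad
\gT_i(x)=\frac1n\sum_{j=1}^n\int_{x_j}^{x_i}p_x(t)\,dt
\quad(1\leq i\leq n).
\end{equation}
The $\gT_i$ are homogeneous of degree $n+1$ and their sum is zero.
They define a map $\gT:\HH\to\HH$, and $g$ denotes the induced map on
$\Hh$. For $\alpha=x_i-x_j$, the substitution $t=x_j+s\alpha$ gives
\begin{equation}\label{eq:cube}
\alpha\circ\gT=\int_{x_j}^{x_i}p_x(t)\,dt=\alpha^3R_\alpha,\qquad
R_\alpha=\int_0^1 s(s-1)\prod_{k\neq i,j}(x_j-x_k+s\alpha)\,ds.
\end{equation}
Where $\alpha=0$, the polynomial $R_\alpha$ equals
$-\frac16\prod_{k\neq i,j}(x_j-x_k)$. Thus $\alpha$ does not divide
$R_\alpha$.

To see that $g$ is Crass's map, let $S_m$ be the elementary symmetric
function of degree $m$ in $u_1,\dots,u_{n-1}$, and let
$r(t)=\prod_{k<n}(u_k-t)$. Translate the integral in \eqref{eq:cube}
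by $x_n$ and integrate by parts, using $r(u_\ell)=0$:
\begin{align*}
2(-1)^{n-1}\,u_\ell\circ\gT
&=\int_0^{u_\ell}2t\,r(t)\,dt=-\int_0^{u_\ell}t^2\,r'(t)\,dt\\
&=u_\ell^3\sum_{k=0}^{n-2}(-1)^k\,\frac{k+1}{k+3}\,u_\ell^k\,S_{n-2-k}.
\end{align*}
The last expression is the $\ell$th component of the map in
\cite{crass}.

\begin{thm}\label{thm:eqv}
The map $g$ is equivariant and doubly critical on the mirrors.
Moreover, $\det D\gT$ is a nonzero constant multiple of $\Delta^2$.
\end{thm}

\begin{thm}\label{thm:unique}
Let $h$ be a rational self-map of $\Hh$ of degree $n+1$. Then $h=g$
under either of the following hypotheses.
\begin{itemize}
\item[(a)] The map $h$ is doubly critical on the mirrors.
\item[(b)] The map $h$ is holomorphic and equivariant, its critical
set is $X$, and, in case $n=3$, it fixes the three mirrors.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:hlm}
The map $g$ is holomorphic on $\Hh$.
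\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:eqv}]
Permuting the $x_k$ leaves $p_x$ unchanged, so it permutes the $\gT_i$
in the same way. Double criticality is \eqref{eq:cube}.
Differentiating \eqref{eq:cube} shows that the columns of $D\gT$
satisfy the hypothesis of \eqref{eq:det}. Hence $\Delta^2$ divides
$\det D\gT$, and both are homogeneous of degree $n(n-1)$. Finally,
$V_x=\HH$ when the $x_k$ are distinct, so the determinant is nonzero
there by Lemma~\ref{lm:count} below.
\end{proof}

\begin{lemma}\label{lm:count}
For every $x\in\HH$, the derivative $D\gT(x)$ is injective on $V_x$.
\end{lemma}

\begin{proof}
Suppose that $v\in V_x$ and $D\gT(x)v=0$. The derivative of $p_x(t)$
with respect to $x$ in the direction $v$ is
$$q(t)=-\sum_{k=1}^n v_k\,\frac{p_x(t)}{t-x_k}.$$
Since $\sum v_k=0$, the polynomial $Q(t)=\int_{x_1}^t q$ has degree
less than $n$. Differentiate $\gT_i-\gT_1=\int_{x_1}^{x_i}p_x$ in the
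direction $v$. The integrand vanishes at both endpoints, so the result
is $0=Q(x_i)$. An $m$-fold zero of $p_x$ is therefore a zero of $Q$
at which $Q'=q$ vanishes to order at least $m-1$. Thus $Q$ has at
least $n$ zeros, counted with multiplicity, and so $Q=0$ and $q=0$.
Since $v\in V_x$, the residue of $q/p_x$ at an $m$-fold zero $x_k$ of
$p_x$ is $-m\,v_k$. Hence $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
(a) Solve the linear system
$$D\gT(x)\,\xi(x)=\hT(x)$$
by Cramer's rule. The denominator is a nonzero constant times
$\Delta^2$, and $\Delta^2$ divides each numerator by \eqref{eq:det}.
So $\xi$ is a polynomial map. It is homogeneous of degree one, hence
linear. For each root, \eqref{eq:cube} gives
$$
0\equiv\alpha\circ\hT\equiv 3\,\alpha^2R_\alpha\cdot(\alpha\circ\xi)
\pmod{\alpha^3}.
$$
As $\alpha$ does not divide $R_\alpha$, the form $\alpha\circ\xi$ is a
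multiple of $\alpha$. Thus $u_k\circ\xi=\lambda_ku_k$, and the roots
$u_k-u_\ell$ force the $\lambda_k$ to have a common value $\lambda$.
By Euler's identity, $\hT(x)=\lambda\,D\gT(x)\,x=\lambda(n+1)\,\gT(x)$.

(b) We verify hypothesis (a). The polynomial $\det D\hT$ has degree
$2\binom n2$ and vanishes only on the mirrors. By symmetry, it
vanishes to order exactly two on each. Next, $h$ maps each mirror into
the fixed set of the corresponding transposition. For $n\geq4$ a
mirror is connected and infinite, so it cannot go to the isolated
fixed point and is mapped into itself. For $n=3$ this is assumed.

Hence $\alpha\circ\hT=\alpha^mR$, where $m\geq1$ and $\alpha$ does not
divide $R$. Take $\alpha$ as first coordinate and expand along the
first row:
$$\det D\hT\equiv m\,\alpha^{m-1}R\,J\pmod{\alpha^m}.$$
Here $J$ is the Jacobian determinant of the restriction of $\hT$ to
$\{\alpha=0\}$. That restriction has finite fibers, so $J\not\equiv0$.
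Therefore $m-1=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hlm}]
Since $x\in V_x$, Euler's identity and Lemma~\ref{lm:count} give
$(n+1)\,\gT(x)=D\gT(x)\,x\neq0$ for $x\neq0$.
\end{proof}

\section{The mirrors as a critical set: global dynamics}

\subsection{Strict critical finiteness}

By \eqref{eq:cube}, $g$ preserves every mirror and hence every flat.
In particular, it fixes the vertices. The next statement shows that
the restriction of $g$ to any flat is again critically finite.

\begin{prop}\label{prop:flat}
For every flat $L$, the critical set of $g|_L$ is
$L\setminus L^\circ$. The derivative of $g$ is zero at the vertices
and nowhere else.
\end{prop}

\begin{proof}
Write $L=\mathbf{P}V$. If $[x]\in L^\circ$, then $V=V_x$ and $D\gT(x)$
is invertible on $V$ by Lemma~\ref{lm:count}. On the other hand,
\eqref{eq:cube} shows that $\alpha\circ D\gT(x)=0$ whenever
$\alpha(x)=0$, so that
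$$D\gT(x)\,\HH\subset V_x.$$
If $[x]\in L\setminus L^\circ$, then $V_x$ is a proper subspace of $V$,
and $[x]$ is critical for $g|_L$. At a vertex, $V_x=\CC x=\CC\,\gT(x)$,
so $Dg=0$. Any other point lies in $L^\circ$ for a flat $L$ of positive
dimension, and $Dg\neq0$ there.
\end{proof}

\subsection{The basins and the Fatou set}

Let $B$ be the union of the basins of attraction of the vertices. It
is open, $g^{-1}(B)=B$, and near each of its points the iterates $g^k$
converge uniformly to a vertex. The \emph{Fatou set} $F_g$ is the
largest open set on which the iterates form a normal family.

We use Montel's theorem in this form: if a sequence of holomorphic
functions on a domain in $\CC^d$ omits the values $0$ and $1$ and is
bounded at one point, then a subsequence converges locally uniformly
to a holomorphic function. (For $d>1$, local boundedness follows from
Schottky's theorem on complex lines.)

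\begin{thm}\label{thm:dense}
For every flat $L$, the set $B\cap L$ is dense in $L$. In particular,
$B$ is dense in $\Hh$.
\end{thm}

\begin{proof}
Let $L$ be a minimal flat for which the claim fails, and let
$\Omega\neq\emptyset$ be the largest open subset of $L$ that misses
$B$. By minimality, $\Omega\subset L^\circ$. On $L^\circ$ the map
$g|_L$ is locally biholomorphic, so $g(\Omega)$ is open in $L$ and
$g(\Omega)\subset\Omega$. Since $L\setminus L^\circ$ is forward
invariant, each $g^k|_L$ is a proper local biholomorphism, hence a
covering, over $L^\circ$, and the preimage of $L^\circ$ in $L$ lies in
$L^\circ$.

\smallskip
\emph{A chart.} Take $a\in\Omega$, and let $k\to\infty$ along a
sequence for which $g^k(a)$ converges, say to $b\in L$. Then
$b\notin B$. After renumbering we may assume $u_{n-1}(b)\neq0$, and we
work in the affine part $A=\{u_{n-1}=1\}$ of $L$. It contains $b$ and
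$L^\circ$. Each coordinate $u_\ell$ is either constant on $A$ or omits
$0$ and $1$ on $L^\circ$. So Montel's theorem applies to maps into
$L^\circ$ and gives limits with values in $A$. In particular, we may
assume that $g^k$ converges uniformly to a map $\phi$ on a ball
$U\subset\Omega$ centered at $a$.

\smallskip
\emph{A translation into $B$.} Let $M\subset L$ be the flat with
$b\in M^\circ$. It has positive dimension because $b\notin B$, and
$B\cap M$ is a nonempty open subset of $M$ because $M$ contains a
vertex. Choose $c\in B\cap M\cap A$ so that the real segment $[b,c]$
lies in $M^\circ$. This is possible, since the unsuitable $c$ lie in
finitely many real hyperplanes of $M\cap A$. Let $N\subset A$ be a
compact neighborhood of the segment that contains no vertex and meets
only those mirrors that contain $M$.

Put $e=c-b$. Shrink the ball $U$ and take a thin open rectangle
$W\subset\CC$ around $[0,1]$ so that, for all large $k$,
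$$g^k(z)+te\in N\qquad\text{for }(z,t)\in U\times W.$$
These points lie in $L^\circ$. Indeed, a mirror through one of them
meets $N$, so it contains $M$ and is parallel to $e$. It then passes
through $g^k(z)\in L^\circ$, and therefore contains $L$.

\smallskip
\emph{Lifting the translation.} Since $U\times W$ is simply connected,
there are holomorphic maps $\psi_k:U\times W\to L^\circ$ with
$$g^k\bigl(\psi_k(z,t)\bigr)=g^k(z)+te,\qquad \psi_k(z,0)=z.$$
By Montel's theorem we may assume that $\psi_k$ converges to a
holomorphic map $\psi:U\times W\to A$. For every $(z,t)$,
\begin{equation}\label{eq:limit}
g^k\bigl(\psi_k(z,t)\bigr)\longrightarrow\phi(z)+te\in N.
\end{equation}
If $\psi(z,t)$ were in $B$, this limit would be a vertex. So the image
of $\psi$ misses $B$.

The function $\det(\partial\psi/\partial z)$ equals $1$ when $t=0$, so
it is nonzero on a dense subset of $U\times W$. As
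$\phi(a)+e=c\in B$, we can choose $(z,t)$ in this subset, close to
$(a,1)$, with $\phi(z)+te\in B$. Then $\psi(z,t)$ is an interior point
in $L$ of the image of $\psi$, and so it belongs to $\Omega$. Hence
$\psi_k(z,t)\in\Omega$ for large $k$. But \eqref{eq:limit} shows that
$\psi_k(z,t)\in g^{-k}(B)=B$ for large $k$, a contradiction.
\end{proof}

\begin{thm}\label{thm:fatou}
For every $n\geq3$, the Fatou set of $g$ is the union of the basins of
the vertices, and it is dense in $\Hh$.
\end{thm}

\begin{proof}
Clearly $B\subset F_g$. Let $U$ be a component of $F_g$, and let $\phi$
be the limit on $U$ of a subsequence of the iterates. By
Theorem~\ref{thm:dense}, $U$ meets the basin of some vertex $v$. Then
$\phi=v$ on a nonempty open set, and hence on all of $U$. So every
orbit starting in $U$ enters the basin of $v$, and $U\subset B$.
\end{proof}

\section{Two examples in low dimension}

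Neither example is needed above. They show that the wording of
Theorem~\ref{thm:unique} cannot be relaxed in the obvious ways.

\subsection{One dimension: the mirrors must be fixed}

For $n=3$, choose a coordinate $z$ in which the mirrors are the cube
roots of unity. The group is generated by $z\mapsto e^{2\pi i/3}z$ and
$z\mapsto1/z$. The map
$$z\longmapsto\frac{z(z^3+2)}{2z^3+1}$$
fixes the mirrors and has derivative $2(z^3-1)^2/(2z^3+1)^2$, so it is
$g$. Since $z\mapsto-z$ commutes with the group, $-g$ is a second
holomorphic equivariant of degree four with critical set $X$. Thus the
clause for $n=3$ in Theorem~\ref{thm:unique}(b) is necessary. It is
part of the description of $g$ in \cite[Section 1]{crass}.

\subsection{Two dimensions: the Jacobian alone is not enough}

For $n=4$, use the coordinates $(a,b,c)=(x_1+x_4,\,x_2+x_4,\,x_3+x_4)$.
The group acts by permutations and even sign changes, and the mirrors
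are $a=\pm b$, $b=\pm c$, $c=\pm a$. The map
$$\hT=\bigl(a(b^2-c^2)^2,\ b(c^2-a^2)^2,\ c(a^2-b^2)^2\bigr)$$
is an equivariant of degree five with
$$\det D\hT=-15\,(a^2-b^2)^2(b^2-c^2)^2(c^2-a^2)^2.$$
It collapses each mirror to a point, so it differs from $g$. For maps
that are not assumed holomorphic, double criticality must therefore be
understood as in Section~3 and in Crass's proof, and not merely as
double vanishing of the Jacobian.

\end{document}
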